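\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator*{\osc}{osc}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ce}{c^*_e}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Front Speed and Effective Diffusivity]
{A Short Proof of Front Speed Enhancement by Two-Dimensional Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short deterministic proof of a theorem of Zlato\v s: in a periodic incompressible planar flow, the speed of pulsating fronts for any combustion-type reaction is comparable to the square root of the effective diffusivity, with constants independent of the flow. Both the upper and the lower bound follow from one exact ordinary differential equation, obtained by averaging in a harmonic coordinate, and one elementary oscillation estimate.
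\end{abstract}

\maketitle

\section{Introduction and the Main Result} \label{S1}

Stirring a fluid makes heat spread through it faster, and it also accelerates flames. The first effect is measured by the effective diffusivity of the flow, a quantity defined by a linear problem. The second is measured by the speed of fronts for the nonlinear equation
\begin{equation} \label{1.1}
T_t+u(x)\cdot\nabla T=\Delta T+f(T), \qquad (t,x)\in\bbR\times\bbR^2,
\end{equation}
where $T\in[0,1]$ is the temperature. This paper concerns the relation between the two.

Throughout, a {\it flow} is a $\bbZ^2$-periodic, divergence-free, mean-zero vector field $u\in C^{1,\delta}(\bbR^2)$, and $Q\equiv[-\frac12,\frac12]^2$ is its period cell. A function $f\in C^{1,\delta}([0,1])$ is a {\it combustion-type reaction} if it is non-increasing near $1$ and, for some $\theta\in[0,1)$, it vanishes on $[0,\theta]\cup\{1\}$ and is positive on $(\theta,1)$. It is called an {\it ignition reaction} when $\theta>0$, a {\it positive reaction} when $\theta=0$, and a {\it KPP reaction} when $0<f(s)\le f'(0)s$ on $(0,1)$.

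Fix a unit vector $e\in\bbR^2$. A {\it pulsating front} with speed $c$ is a classical solution $T(t,x)=U(x\cdot e-ct,x)\in[0,1]$ of \eqref{1.1}, where $U$ is periodic in its second argument and $U(-\infty,\cdot)=1$, $U(+\infty,\cdot)=0$ uniformly. The speed is unique for ignition reactions, while for positive reactions there is a smallest one \cite{BH,Xin}. In either case this speed is positive and is denoted by $\ce(u,f)$. The {\it effective diffusivity} in the direction $e$ is
\begin{equation} \label{1.2}
D_e(u)\equiv 1+\int_Q|\nabla\chi|^2\,dx, \qquad\text{where $\chi$ is periodic and}\quad -\Delta\chi+u\cdot\nabla\chi=u\cdot e.
\end{equation}
We give a new proof of the main result of \cite{Zla}.

\begin{theorem} \label{T.1.1}
For each combustion-type reaction $f$ there are $C_1(f),C_2(f)>0$ such that all flows $u$ on $\bbR^2$ and all unit vectors $e\in\bbR^2$ satisfy
\begin{equation} \label{1.3}
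C_1(f)\sqrt{D_e(u)}\le \ce(u,f)\le C_2(f)\sqrt{D_e(u)}.
\end{equation}
More precisely, let $M\equiv\|f(s)/s\|_\infty$, and let $f\ge m_0>0$ on an interval $[\zeta,\xi]\subseteq(0,1)$ of length $\ell>0$. Then, with a universal constant $C$, one can take
\begin{equation} \label{1.4}
C_1(f)=C^{-1}\sqrt{\ell\min\{m_0,\ell^2\}} \qquad\text{and}\qquad C_2(f)=C\big(\sqrt M+M\big).
\end{equation}
\end{theorem}

{\it Remarks.} 1. The constants \eqref{1.4} include the quantitative bounds of \cite{Zla}. The upper one is the same, and the choice $\xi=1-(1-\zeta)^2/8$ gives $C_1(f)\ge C_\zeta\sqrt{m_0}/(1+\sqrt{m_0})$.
\smallskip

2. Both inequalities in \eqref{1.3} fail in dimensions three and higher \cite{Zla}. Our argument depends on the dimension only through Lemma \ref{L.3.1}.
\smallskip

For KPP reactions, Theorem \ref{T.1.1} is due to Ryzhik and Zlato\v s \cite{RZ}, who extended a method of Novikov and Ryzhik \cite{NR}. The proof in \cite{Zla} takes its upper bound from \cite{RZ}. Its lower bound rests on a short time displacement estimate for the diffusion process generated by the flow, which requires homogenization of the heat kernel, flow-independent decay of correlations, and a stopping time argument. That estimate is then combined, through further stopping times, with an analysis of the connected components of the super- and sublevel sets of the front.

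We need none of these steps, and we prove the upper bound as well. The idea is to replace $x\cdot e$ by a coordinate $\Phi$ that is harmonic for the adjoint of $-\Delta+u\cdot\nabla$. Averaging over the level sets of $\Phi(x)-ct$ then turns the PDE into an exact ODE. For a front, this ODE says that a weighted average of $T$, which falls from $D_e(u)$ to $0$, has slope at least $-c$. The front must therefore have width of order at least $D_e(u)/c$. On the other hand, an oscillation estimate for {\it time averages} of $T$ shows that its width is at most of order $c+\sqrt{D_e(u)}$. Together these give $c\gtrsim\sqrt{D_e(u)}$. The same ODE and the same oscillation estimate, applied to an exponential solution, give the upper bound.

Several ingredients are borrowed. Harmonic coordinates are a classical device in homogenization \cite{JKO}. The reduction to a small ignition reaction, the integral bounds \eqref{2.4}, and their use to limit the time that a front needs to cross a cell appear in \cite{Zla}. The observation that in two dimensions the maximum principle turns energy bounds into flow-independent pointwise bounds, such as \eqref{3.2}, comes from \cite{NR,RZ}, as does \eqref{3.6}. Lemma \ref{L.3.1} combines the Courant--Lebesgue choice of a circle with Stampacchia's truncation method \cite{Sta}; see \cite[Lemma 1.3]{BKNR} for the resulting flow-independent bound in the Dirichlet problem. All the estimates just listed are proved below.

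We take from the literature only the following standard facts about fronts. They hold in every dimension, and none of them involves the effective diffusivity.

\begin{enumerate}
\item[(A)] For an ignition reaction $f$ there is a pulsating front with speed $\ce(u,f)>0$, and it is increasing in $t$ \cite{BH}.
\item[(B)] If $f\le g$ are combustion-type reactions, then $\ce(u,f)\le\ce(u,g)$. This is immediate, for instance, from the min-max formula of \cite{ElS}, which covers both ignition and positive reactions.
\item[(C)] For each $\lambda\ge0$ there is a unique number $\kappa(\lambda)$ for which $\Delta w-u\cdot\nabla w=\kappa(\lambda)w$ has a $C^2$ solution $w>0$ with $\rme^{\lambda x\cdot e}w$ periodic. This principal eigenvalue is continuous in $\lambda$, with $\kappa(0)=0$, and every KPP reaction $g$ satisfies \cite{BH,BHN}
\[
\ce(u,g)=\min_{\lambda>0}\frac{g'(0)+\kappa(\lambda)}{\lambda}.
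\]
\end{enumerate}

Section \ref{S2} derives the ODE and its consequences for fronts. Section \ref{S3} contains the oscillation estimate and the proof of Theorem \ref{T.1.1}.

\section{Averaging in a Harmonic Coordinate} \label{S2}

Fix $u$ and $e$, and write $D\equiv D_e(u)$, $L\equiv-\Delta+u\cdot\nabla$, and $L^*\equiv-\Delta-u\cdot\nabla$. Let $\chi^*$ be a periodic solution of $L^*\chi^*=u\cdot e$, which exists because $u$ has mean zero. Since $L\chi=L^*\chi^*$ and $u$ is divergence-free,
\[
\int_Q|\nabla\chi|^2=\int_Q\chi L\chi=\int_Q\chi L^*\chi^*=\int_Q\chi^*L\chi=\int_Q\chi^*L^*\chi^*=\int_Q|\nabla\chi^*|^2.
\]
Hence the coordinate $\Phi(x)\equiv x\cdot e+\chi^*(x)$ satisfies
\begin{equation} \label{2.1}
L^*\Phi=0 \qquad\text{and}\qquad \int_Q|\nabla\Phi|^2\,dx=D.
\end{equation}

Given $c>0$, call a function $W$ on $\bbR\times\bbR^2$ {\it $c$-pulsating} if $W(t,x+k)=W(t-k\cdot e/c,x)$ for all $k\in\bbZ^2$. Fronts with speed $c$ are $c$-pulsating, and so is every function of $\Phi(x)-ct$. We denote the average of $W$ over the level set $\Phi(x)-ct=\sigma$ by
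\[
\av{W}(\sigma)\equiv\int_Q W\Big(\frac{\Phi(x)-\sigma}{c},x\Big)\,dx.
\]

\begin{lemma} \label{L.2.1}
Let $W$ be $c$-pulsating, with $W$, $W_t$, $\nabla W$, $\nabla^2W$ continuous, and put $F\equiv W_t+LW$. Then $a\equiv\av{W}$ and $b\equiv\av{|\nabla\Phi|^2W}$ satisfy
\begin{equation} \label{2.2}
b''+ca'+\av{F}=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(\bbR)$ and $Z(t,x)\equiv\eta(\Phi(x)-ct)$. By \eqref{2.1} we have $-Z_t+L^*Z=c\eta'-|\nabla\Phi|^2\eta''$. Moreover,
\[
Z\,LW-W\,L^*Z=\nabla\cdot(W\nabla Z-Z\nabla W+uWZ).
\]
The vector field in parentheses is $c$-pulsating, so its integral over $t\in\bbR$ is periodic in $x$. The right-hand side thus integrates to zero over $\bbR\times Q$, and integration by parts in $t$ gives
\begin{equation} \label{2.3}
\int_{\bbR\times Q}F\eta\,dtdx=\int_{\bbR\times Q}W\big(c\eta'-|\nabla\Phi|^2\eta''\big)\,dtdx,
\end{equation}
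with $\eta,\eta',\eta''$ evaluated at $\Phi(x)-ct$. After the substitution $\sigma=\Phi(x)-ct$ this reads $\int\av{F}\eta\,d\sigma=\int(ca\eta'-b\eta'')\,d\sigma$, which is \eqref{2.2} in the sense of distributions. As $a'$ and $\av{F}$ are continuous, \eqref{2.2} holds classically.
\end{proof}

\begin{lemma} \label{L.2.2}
Let $T$ be a pulsating front for \eqref{1.1} with speed $c>0$. Then
\begin{equation} \label{2.4}
\int_{\bbR\times Q}f(T)\,dtdx=1, \qquad \int_{\bbR\times Q}|\nabla T|^2\,dtdx\le\frac12,
\end{equation}
and the function $b\equiv\av{|\nabla\Phi|^2T}$ satisfies $b'\ge-c$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L.2.1} with $W=T$ and with $W=2T-T^2$, for which
\[
F=f(T) \qquad\text{and}\qquad F=2(1-T)f(T)+2|\nabla T|^2,
\]
respectively. In both cases $F\ge0$, $0\le a\le1$, $0\le b\le D$, $a(-\infty)=1$, and $a(+\infty)=0$. By \eqref{2.2}, the function $J\equiv b'+ca$ is non-increasing. Therefore $b'$ has limits at $\pm\infty$, and these vanish because $b$ is bounded. So $J$ falls from $c$ to $0$. This yields $b'\ge-ca\ge-c$ and
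\[
\int_{\bbR\times Q}F\,dtdx=\frac1c\int_\bbR\av{F}\,d\sigma=-\frac1c\int_\bbR J'\,d\sigma=1.
\]
The two choices of $W$ now give the two claims in \eqref{2.4}.
\end{proof}

\section{Oscillation Bounds and Front Speeds in the Plane} \label{S3}

Let $B_r$ be the disc of radius $r$ centered at the origin, and let $K\equiv16\pi$. We write $\osc$ for the maximum minus the minimum.

\begin{lemma} \label{L.3.1}
For every flow $u$ and every $v\in C^2(\bbR^2)$,
\begin{equation} \label{3.1}
\osc_Q v\le K\big(\|\nabla v\|_{L^2(B_2)}+\|Lv\|_{L^\infty(B_2)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Polar coordinates and the Schwarz inequality provide $r\in[1,2]$ such that
\[
\osc_{\partial B_r}v\le\int_{\partial B_r}|\nabla v|\le\int_{B_2}|\nabla v|\le4\|\nabla v\|_{L^2(B_2)}.
\]
Let $\alpha_0\equiv\max_{\partial B_r}v$ and $\alpha_1\equiv\max_{\bar B_r}v$, and take any $\beta>\|Lv\|_{L^\infty(B_2)}$. It suffices to show that $\alpha_1-\alpha_0\le8\pi\beta$, because the same will then apply to $-v$, and $Q\subseteq B_r$.

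We may assume $\alpha_0<\alpha_1$. For $\alpha\in[\alpha_0,\alpha_1)$ set
\[
v_\alpha\equiv(v-\alpha)_+\in H^1_0(B_r),\qquad A(\alpha)\equiv\int_{B_r}v_\alpha>0,\qquad \mu(\alpha)\equiv|B_r\cap\{v>\alpha\}|.
\]
Then $A$ is Lipschitz and $A'=-\mu$ almost everywhere. Since $\nabla\cdot u=0$, we have $\|\nabla v_\alpha\|_2^2=\int_{B_r}v_\alpha Lv\le\beta A$. The Schwarz inequality and the planar Sobolev inequality $\|v_\alpha\|_2\le\|\nabla v_\alpha\|_1$ give
\[
A\le\sqrt\mu\,\|v_\alpha\|_2\le\sqrt\mu\,\|\nabla v_\alpha\|_1\le\mu\|\nabla v_\alpha\|_2\le\mu\sqrt{\beta A}.
\]
Thus $\sqrt A\le\mu\sqrt\beta$, that is, $(\sqrt A)'\le-1/(2\sqrt\beta)$. Integrating over $[\alpha_0,\alpha_1)$, we obtain $\alpha_1-\alpha_0\le2\sqrt{\beta A(\alpha_0)}\le2\beta\mu(\alpha_0)\le8\pi\beta$.
\end{proof}

The disc $B_2$ is covered by the $25$ cells $Q+k$ with $k\in\bbZ^2$ and $|k_1|,|k_2|\le2$. Since $\nabla\Phi$ is periodic, \eqref{2.1} and Lemma \ref{L.3.1} for the flow $-u$ show that
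\begin{equation} \label{3.2}
\osc_Q\Phi\le5K\sqrt D.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{T.1.1}]
Let $m\equiv\min\{m_0,(\ell/20K)^2\}$. Choose a smooth $\omega:[0,1]\to[0,1]$ that vanishes exactly on $[0,\zeta/2]$ and equals $1$ on $[\zeta,1]$. Then $g\equiv\omega\, mf/(m+f)$ is an ignition reaction with
\[
g\le\min\{f,m\} \quad\text{on $[0,1]$} \qquad\text{and}\qquad g\ge m/2 \quad\text{on $[\zeta,\xi]$}.
\]
Let $T$ be the front for $g$ given by (A), and let $c$ be its speed. By (B), $c\le\ce(u,f)$.

We first show that $T$ is almost constant across a cell, up to a time delay of $1/m$. Fix $t$ and consider the time average $v(x)\equiv m\int_t^{t+1/m}T(\tau,x)\,d\tau$. It satisfies
\[
Lv=m\int_t^{t+1/m}g(T)\,d\tau-m\big[T(t+\tfrac1m,\cdot)-T(t,\cdot)\big].
\]
The right-hand side is a difference of two terms with values in $[0,m]$, so $|Lv|\le m$. Because $T$ is $c$-pulsating, \eqref{2.4} holds on each cell $Q+k$, and the Schwarz inequality gives
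\[
\|\nabla v\|_{L^2(B_2)}^2\le m\int_{\bbR\times B_2}|\nabla T|^2\,d\tau dx\le\frac{25m}2\le16m.
\]
Lemma \ref{L.3.1} now yields $\osc_Qv\le5K\sqrt m\le\ell/4$. Since $T(t,\cdot)\le v\le T(t+\frac1m,\cdot)$, we conclude that
\begin{equation} \label{3.3}
\max_QT(t,\cdot)\le\min_QT(t+\tfrac1m,\cdot)+\tfrac\ell4 \qquad\text{for all $t\in\bbR$.}
\end{equation}

Shift $T$ in time so that $\min_QT(0,\cdot)=\zeta$. Then $\max_QT(\frac3m,\cdot)>\xi$. Otherwise $T$ would take values in $[\zeta,\xi]$ on $[0,\frac3m]\times Q$, so that $\int_{\bbR\times Q} g(T)\ge\frac32$, contrary to \eqref{2.4}. From \eqref{3.3} and the monotonicity of $T$ in time we get, on $Q$,
\begin{equation} \label{3.4}
T\le\zeta+\tfrac\ell4 \quad\text{for $t\le-\tfrac1m$} \qquad\text{and}\qquad T\ge\xi-\tfrac\ell4 \quad\text{for $t\ge\tfrac4m$.}
\end{equation}

Now put $\sigma_+\equiv\max_Q\Phi+c/m$ and $\sigma_-\equiv\min_Q\Phi-4c/m$, and let $b\equiv\av{|\nabla\Phi|^2T}$. The average defining $b(\sigma_+)$ involves only times $t\le-\frac1m$, and the one defining $b(\sigma_-)$ only times $t\ge\frac4m$. By \eqref{3.4} and \eqref{2.1}, $b(\sigma_+)\le(\zeta+\frac\ell4)D$ and $b(\sigma_-)\ge(\xi-\frac\ell4)D$. Using $b'\ge-c$ and \eqref{3.2}, we arrive at
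\begin{equation} \label{3.5}
\frac{\ell D}2\le b(\sigma_-)-b(\sigma_+)\le c(\sigma_+-\sigma_-)\le5Kc\sqrt D+\frac{5c^2}m.
\end{equation}
With $y\equiv c/\sqrt{mD}$ and $5K\sqrt m\le\ell/4$, this implies $\frac\ell2\le\frac\ell4y+5y^2$. Hence either $y\ge1$ or $y^2\ge\ell/20$. In both cases $c\ge\sqrt{\ell mD/20}$, which is the lower bound with $C_1(f)$ as in \eqref{1.4}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{T.1.1}]
For $\lambda>0$, let $\kappa=\kappa(\lambda)$ and $w$ be as in (C), normalized by $\max_Qw=1$. The function $h\equiv\ln w$ satisfies $Lh=|\nabla h|^2-\kappa$, and $h+\lambda x\cdot e$ is periodic. As $u$ is divergence-free and has mean zero, $\int_QLh=0$. Therefore
\begin{equation} \label{3.6}
\kappa=\int_Q|\nabla h|^2\,dx\ge\Big|\int_Q\nabla h\,dx\Big|^2=\lambda^2.
\end{equation}
By continuity of $\kappa(\cdot)$ we can thus fix $\lambda>0$ so that $\kappa=\min\{M,(252K)^{-2}\}$.

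Then $\lambda\le1$, and $w(x+k)=\rme^{-\lambda k\cdot e}w(x)$ shows that $w\le\rme^3<21$ on $B_2$. Since $\nabla w=w\nabla h$ and $Lw=-\kappa w$, Lemma \ref{L.3.1} and \eqref{3.6} give
\[
\osc_Qw\le21K\big(5\sqrt\kappa+\kappa\big)\le126K\sqrt\kappa\le\tfrac12.
\]
So $\frac12\le w\le1$ on $Q$.

The function $W\equiv\rme^{\kappa t}w$ is $c$-pulsating with $c=\kappa/\lambda$, and it solves $W_t+LW=0$. If $\rho\equiv w\,\rme^{\lambda\Phi}$, then its averages are $a(\sigma)=\rme^{-\lambda\sigma}\int_Q\rho$ and $b(\sigma)=\rme^{-\lambda\sigma}\int_Q\rho|\nabla\Phi|^2$. Equation \eqref{2.2} therefore becomes
\[
\kappa\int_Q\rho\,dx=\lambda^2\int_Q\rho\,|\nabla\Phi|^2\,dx.
\]
Together with \eqref{2.1} and \eqref{3.2}, this implies
\[
\kappa\le\lambda^2D\,\frac{\max_Q\rho}{\min_Q\rho}\le2\lambda^2D\,\rme^{5K\lambda\sqrt D}.
\]
If $5K\lambda\sqrt D\le1$, we obtain $\kappa\le6\lambda^2D$. If not, then $\sqrt\kappa\le1<5K\lambda\sqrt D$. Either way,
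\begin{equation} \label{3.7}
\sqrt\kappa\le5K\lambda\sqrt D.
\end{equation}

Finally, take an integer $n\ge2\|f'\|_\infty/M$ and the KPP reaction $g(s)\equiv2Ms(1-s^n)$. It dominates $f$. Indeed, $g(s)\ge Ms\ge f(s)$ when $s^n\le\frac12$. When $s^n\ge\frac12$, we have $s\ge\frac12$ and $1-s^n\ge\frac n2(1-s)$, so $g(s)\ge\|f'\|_\infty(1-s)\ge f(s)$. Now (B), (C), $\kappa\le M$, and \eqref{3.7} yield
\[
\ce(u,f)\le\ce(u,g)\le\frac{2M+\kappa}\lambda\le\frac{15KM}{\sqrt\kappa}\sqrt D=15K\max\big\{\sqrt M,\,252KM\big\}\sqrt D.
\]
This is the upper bound with $C_2(f)$ as in \eqref{1.4}.
\end{proof}

\end{document}
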